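\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{toroidal}}
\newtheorem*{thmC}{Theorem \ref{crossing}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\CS}{\operatorname{CS}}

\begin{document}

\title[Representations of homology 3-spheres]{A short proof that homology 3-spheres have irreducible $\SL(2,\C)$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zentner's theorem that the 3-sphere is the only integer homology 3-sphere whose fundamental group has no irreducible representation in $\SL(2,\C)$. From gauge theory we use only Kronheimer and Mrowka's non-vanishing theorem for irreducible 3-manifolds and the independence of instanton Floer homology from the choice of holonomy perturbation. We cut along an incompressible torus and close up each side with a circle bundle over a punctured torus. This gives two crossing properties for subsets of a square, and the theorem of Hex forces the subsets to meet. No surgery exact triangle and no finiteness theorem for degree one maps is needed.
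\end{abstract}

\maketitle

\section*{Introduction}

The fundamental group of an integer homology 3-sphere is perfect, so abelian representations cannot tell it from the trivial group. Zentner \cite[Theorem 9.4]{Z} showed that $2\times2$ complex matrices always can. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thmA}
If an integer homology 3-sphere $Y$ is not homeomorphic to $S^3$, then $\pi_1(Y)$ has an irreducible representation in $\SL(2,\C)$.
\end{thmA}

Hyperbolic and Seifert fibred manifolds get such representations from their geometry. By geometrisation, the difficulty therefore lies in the next statement. It is due to Zentner for splicings of knots in $S^3$, and to Lidman, Pinz\'on-Caicedo and Zentner \cite{LPZ} in general.

\begin{thmB}
If an irreducible integer homology 3-sphere $Y$ contains an incompressible torus, then $\pi_1(Y)$ has an irreducible representation in $SU(2)$.
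\end{thmB}

There are three earlier proofs of Theorem \ref{main}. The original one reduces to knots in $S^3$ by a finiteness theorem for degree one maps \cite{BRW}. It then uses Gabai's theorem on $0$-surgery \cite{Gabai}, Donaldson invariants and holonomy perturbations to find an essential curve in the pillowcase image of a knot. The proof in \cite{LPZ} keeps the pillowcase argument, and replaces the reduction by Floer's exact triangle and a formula for surgery on cables. Baldwin and Sivek \cite{BS} avoid the pillowcase and obtain more, namely a lower bound for the framed instanton homology of a splicing. They combine several commuting diagrams of exact triangles with a K\"unneth formula, excision, an adjunction inequality and their theory of the invariant $\nu^\sharp$.

All three rest on some form of Kronheimer and Mrowka's non-vanishing theorem, and so does ours. The only other gauge-theoretic fact we need is that Floer homology does not depend on the perturbation used to define it. We use no result of \cite{Z} or \cite{BS}, and we cite \cite{LPZ} only for a convenient statement of this invariance.

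\subsection*{Boundary values of representations}
We regard $SU(2)$ as the unit quaternions and write $r(\theta)=\operatorname{Ad}(e^{i\theta})\in SO(3)$, a rotation through the angle $2\theta$. Let $X$ be a compact connected oriented 3-manifold bounded by a torus, and let $m,l$ be a basis of $\pi_1(\partial X)$. We define
\[
\Lambda(X)=\left\{(\alpha,\beta)\in\R^2 \;\middle|\;
\begin{array}{l}\text{some }\rho\colon\pi_1(X)\to SO(3)\text{ has}\\ \rho(m)=r(\alpha)\text{ and }\rho(l)=r(\beta)\end{array}\right\}.
\]
This is an unfolded $SO(3)$ version of the pillowcase image of $X$. It is closed, because the space of representations is compact. It is invariant under translation by $\pi\Z^2$ and, by conjugation with $j$, under $x\mapsto-x$. Our main step is the following.

\begin{thmC}
Let $X$ be irreducible with incompressible boundary, and let $m,l$ be any basis. Then $\Lambda(X)$ meets every path in $[0,\pi]\times(0,\pi)$ from $(0,\pi/2)$ to $(\pi,\pi/2)$.
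\end{thmC}

Suppose that $Y=X_1\cup X_2$ were a counterexample to Theorem \ref{toroidal}. Then $\Lambda(X_1)$ would block all paths across the square $[0,\pi]^2$ from left to right, and $\Lambda(X_2)$ all paths from bottom to top, although these two sets would be disjoint inside the square. This is impossible.

\subsection*{Strategy of the proof of Theorem \ref{crossing}}
The proofs in \cite{Z,LPZ} close up $X$ by a Dehn filling. The filled manifold can be reducible, and the detours through degree one maps or exact triangles are there to deal with this. We attach $F\times S^1$ instead, where $F$ is a punctured torus and the circle factor is glued to $l$. The result is always irreducible. Its Floer homology is therefore non-zero, and it follows that no holonomy perturbation can move the lines $\beta\in\pi/2+\pi\Z$ off $\Lambda(X)$.

This appears to be too weak. These lines form a circle which bisects the area of the pillowcase, and perturbations can only move it to other circles with the same property. The point of this paper is that the constraint costs nothing. Since $\Lambda(X)$ has period $\pi$ in $\beta$, a path as in Theorem \ref{crossing} which misses $\Lambda(X)$ generates a circle which misses $\Lambda(X)$ and is invariant under $\beta\mapsto\beta+\pi$. This involution preserves area and exchanges the two sides of the circle. So the circle bisects the area automatically.

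The tools have the following origins. The closure by $F\times S^1$, and the fact that holonomy perturbations produce shears, are Floer's \cite{Floer,BD,KM}. The idea of approximating an area-preserving flow by the shears given by its Fourier modes is Zentner's \cite[Section 3]{Z}; we prove the version we need in one paragraph. Sivek and Zentner \cite{SZ} combined shears with instanton knot homology and the circle $\alpha=\pi/2$ to study $SU(2)$-cyclic surgeries. The $0$-surgery on a cable used in \cite{LPZ} is also an automatically irreducible closure of $X$, but there it is compared with the Dehn filling by exact triangles.

\subsection*{Outline of the paper}
Section 1 states the two facts from Floer theory. Section 2 realises shears by perturbations. Section 3 proves Theorem \ref{crossing}, Section 4 proves Theorem \ref{toroidal}, and Section 5 proves Theorem \ref{main}. Section 6, which is not needed for these results, recovers the pillowcase theorem of \cite{Z}.

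\section{Floer homology and holonomy perturbations}

Let $Z$ be a closed connected oriented 3-manifold. Let $w\to Z$ be a Hermitian line bundle which has odd degree on some closed connected oriented surface in $Z$, and let $E$ be a Hermitian rank-2 bundle with determinant $w$. The instanton Floer homology $I^w_*(Z)$ is the Morse homology of the Chern--Simons function $\CS$ on the space of connections in the $SO(3)$-bundle $\mathfrak{su}(E)$, modulo gauge transformations of determinant one \cite{Donaldson}.

\begin{theorem}[Kronheimer--Mrowka {\cite[Theorem 7.21]{KM}}]\label{nonvanishing}
If $Z$ is irreducible, then $I^w_*(Z)\neq0$.
\end{theorem}

Trivialise $w$ over a region of $Z$, so that connections become $SU(2)$-connections there. In this region choose finitely many disjoint submanifolds $D_j\times S^1$, where each $D_j$ is a compact oriented surface with boundary. Choose 2-forms $\nu_j$ of integral one, supported in the interior of $D_j$, and smooth class functions $\chi_j$ on $SU(2)$. The associated \emph{holonomy perturbation} is
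\[
\Psi(A)=\sum_j\int_{D_j}\chi_j\bigl(\Hol_{\{z\}\times S^1}A\bigr)\,\nu_j(z).
\]
The critical points of $\CS+\Psi$ are the solutions of
\begin{equation}\label{critical}
F_A=\sum_j\chi_j'(\Hol_jA)\,\nu_j ;
\end{equation}
see \cite{BD} or \cite[Section 2]{KMDehn}. Here $\Hol_jA$ assigns to each point of $D_j\times S^1$ the holonomy around the circle through that point. The map $\chi'\colon SU(2)\to\mathfrak{su}(2)$ is the equivariant map with $\chi'(e^{i\theta})=i\frac{d}{d\theta}\chi(e^{i\theta})$. Signs and normalising constants are absorbed in the $\chi_j$.

\begin{theorem}[Floer]\label{invariance}
If \eqref{critical} has no solution for some holonomy perturbation $\Psi$, then $I^w_*(Z)=0$.
\end{theorem}

This is a special case of the invariance of Floer homology \cite{Floer,BD}, \cite[Chapter 5]{Donaldson}: whenever $\CS+\Psi$ has no reducible critical point, its Floer homology is isomorphic to $I^w_*(Z)$. It is stated in this form, with no restriction on the size of $\Psi$, in \cite[Theorem 4.5]{LPZ}.

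\section{Shears and perturbations on a thickened torus}

Let $J$ be the rotation of $\R^2$ through $\pi/2$. By a \emph{shear} we mean a map
\[
\R^2\to\R^2,\qquad x\mapsto x+c\sin(k\cdot x)\,Jk,\qquad c\in\R,\quad k\in\Z^2\setminus\{0\}.
\]
Let $T=\R^2/\Z^2$, with coordinates $u=(u_1,u_2)$ and coordinate circles $m,l$. For $x\in\R^2$, the flat $SU(2)$-connection $a_x=-i\,x\cdot du$ on $T$ has holonomy $e^{ik\cdot x}$ along loops of class $k\in\Z^2$. Every flat $SU(2)$-connection on $T$ is gauge equivalent to some $a_x$.

\begin{lemma}\label{collar}
Let $\Phi=S_N\circ\dots\circ S_1$ be a composition of shears. There is a holonomy perturbation in the interior of $M=[0,N]\times T$ with the following property. Every solution of \eqref{critical} on $M$ restricts, in a suitable gauge and for some $x\in\R^2$, to $a_x$ on $\{0\}\times T$ and to $a_{\Phi(x)}$ on $\{N\}\times T$.
\end{lemma}

\begin{proof}
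We use one term of the perturbation for each shear. Write $S_j(y)=y+c\sin(k\cdot y)Jk$ and $k=qp$, with $p\in\Z^2$ primitive and $q\geq1$. The slab $[j-\frac34,j-\frac14]\times T$ is the product of an annulus and a circle, where the circles are the closed geodesics of class $p$. The form $\eta=Jp\cdot du$ vanishes on these circles. Put
\[
\nu_j=f(t)\,dt\wedge\eta,\qquad \chi_j(U)=c\operatorname{Re}(U^q),
\]
where $f$ is a bump function of integral one supported in $(j-\frac34,j-\frac14)$.

Put a solution $A$ in a gauge with no $dt$-component. It is then a path $a(t)$ of connections on $T$, and $F_A=F_{a(t)}+dt\wedge\dot a(t)$. Equation \eqref{critical} says that each $a(t)$ is flat and that
\[
\dot a(t)=f(t)\,\chi_j'\bigl(\Hol_j a(t)\bigr)\,\eta\qquad\text{for }j-1\leq t\leq j .
\]
After a gauge transformation independent of $t$, we have $a(0)=a_x$ for some $x$.

Suppose inductively that $a(j-1)=a_y$. Since $\eta(p)=0$, the component of $a(t)$ in the direction $p$ is constant on $[j-1,j]$. Hence $\Hol_ja(t)=e^{ip\cdot y}$ throughout this interval, and
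\[
a(j)=a_y-i\,cq\sin(k\cdot y)\,\eta=a_{S_j(y)}.\qedhere
\]
\end{proof}

For $b>0$, let $\ell_b$ denote the union of horizontal lines $\R\times(b+2b\Z)$.

\begin{prop}\label{hit}
Let $X$ be irreducible with incompressible torus boundary, and let $m,l$ be any basis. Then $\Phi(\ell_{\pi/2})$ meets $\Lambda(X)$ for every composition of shears $\Phi$.
\end{prop}

\begin{proof}
Let $F$ be a surface of genus one with one boundary circle, and form
\[
Z=(F\times S^1)\cup M\cup X .
\]
Here $\{N\}\times T$ is identified with $\partial X$ so that the bases $m,l$ agree, and $\{0\}\times T$ is identified with $\partial F\times S^1$ so that $l$ is the $S^1$-factor. The pieces are irreducible and are glued along incompressible tori, so $Z$ is irreducible.

Choose simple closed curves $\gamma,\gamma'$ in the interior of $F$ which cross once. Let $w$ be Poincar\'e dual to $\gamma'\times\{\mathrm{pt}\}$, trivialised over $M\cup X$. It has odd degree on the torus $R=\gamma\times S^1$. By Theorems \ref{nonvanishing} and \ref{invariance}, equation \eqref{critical} for the perturbation of Lemma \ref{collar} has a solution $A$ on $Z$. Let $x=(\alpha,\beta)$ be as in that lemma. Since $A$ is flat on $X$, we have $\Phi(x)\in\Lambda(X)$.

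The connection $A$ is also flat on $F\times S^1$. As $w_2(\mathfrak{su}(E))$ is non-zero on $R$, the holonomy of $A|_R$ lies in no circle subgroup of $SO(3)$. Two commuting rotations which lie in no common circle subgroup are half-turns about perpendicular axes. So the holonomy along the $S^1$-factor is a half-turn. This holonomy is conjugate to $r(\beta)$, and therefore $x\in\ell_{\pi/2}$.
\end{proof}

\begin{remark}
The torus $R$ is disjoint from the perturbations. So none of these perturbations has a reducible critical point, however large it is.
\end{remark}

\section{The crossing theorem}

The next two lemmas concern only the plane. By a \emph{Hamiltonian} we mean a smooth function $H_t(x)$ on $[0,1]\times\R^2$ which is even and $2\pi\Z^2$-periodic in $x$. Its \emph{time-one map} is that of the vector field $v_t=J\nabla H_t$.

\begin{lemma}\label{euler}
The time-one map $\varphi$ of a Hamiltonian is a uniform limit of compositions of shears.
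\end{lemma}

\begin{proof}
Expand $H_t(x)=\sum_kh_k(t)\cos(k\cdot x)$. Then $v_t=\sum_{k\ne0}v_{k,t}$, where
\[
v_{k,t}(x)=-h_k(t)\sin(k\cdot x)\,Jk ,
\]
and $C=\sum_k\sup_t\|v_{k,t}\|_{C^1}$ is finite because $H$ is smooth. For $0\leq j<n$, let $B_j$ be the composition, in any order, of the shears $x\mapsto x+v_{k,j/n}(x)/n$ with $0<|k|\leq n$. All intermediate points lie within $C/n$ of $x$, so $B_j(x)$ is within $C^2/n^2$ of $x+\sum_{0<|k|\leq n}v_{k,j/n}(x)/n$. Thus
\[
B_j(x)=x+v_{j/n}(x)/n+o(1/n),
\]
uniformly in $x$ and $j$. The flow of $v_t$ from time $j/n$ to time $(j+1)/n$ has the same expansion, and it has Lipschitz constant at most $e^{C/n}$. Adding up the $n$ errors shows that $B_{n-1}\circ\dots\circ B_0$ is within $e^C\cdot n\cdot o(1/n)=o(1)$ of $\varphi$.
\end{proof}

\begin{lemma}\label{displace}
Let $b=\pi/2$ or $b=\pi$. Let $\Lambda\subseteq\R^2$ be closed, and invariant under $x\mapsto-x$ and under the lattice $\Gamma=2\pi\Z\times2b\Z$. Suppose that some path in $[0,\pi]\times(0,2b)$ from $(0,b)$ to $(\pi,b)$ misses $\Lambda$. Then $\Phi(\ell_b)$ misses $\Lambda$ for some composition of shears $\Phi$.
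\end{lemma}

\begin{proof}
Let $c_0(s)=(s,b)$ for $0\leq s\leq\pi$. Since $\Lambda$ is closed, we may replace the path by a smooth embedded arc $c_1$ which misses $\Lambda$, agrees with $c_0$ near its ends, and otherwise lies in the open rectangle $(0,\pi)\times(0,2b)$. By the smooth Schoenflies theorem, $c_0$ and $c_1$ are joined by a smooth isotopy $c_t$ of arcs in the rectangle, fixed near the ends.

Now pass to the torus $\R^2/\Gamma$. Both ends of the arcs are fixed points of $x\mapsto-x$ there. The rule $c_t(-s)=-c_t(s)$ therefore extends $c_t$ to a smooth family of embedded circles, parametrised by $s\in\R/2\pi\Z$. The circle $c_0$ has preimage $\ell_b$, and the circle $c_1$ misses $\Lambda/\Gamma$.

As functions of $s$, the vector $\partial_sc_t$ is even and the vector $\partial_tc_t$ is odd. So $\det(\partial_sc_t,\partial_tc_t)$ is odd and $2\pi$-periodic, and its primitive
\[
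g_t(s)=\int_0^s\det(\partial_sc_t,\partial_tc_t)\,ds
\]
is even and $2\pi$-periodic. Choose a smooth function $H$ on $[0,1]\times\R^2/\Gamma$ with $H_t(c_t(s))=g_t(s)$. This equation survives when we replace $H_t$ by its even part, so we may assume that $H$ is a Hamiltonian. Along $c_t$ we have
\[
\det(\partial_sc_t,J\nabla H_t)=\partial_sc_t\cdot\nabla H_t=\partial_sg_t=\det(\partial_sc_t,\partial_tc_t).
\]
Thus $J\nabla H_t-\partial_tc_t$ is tangent to $c_t$, and the time-one map $\varphi$ carries the circle $c_0$ onto the circle $c_1$. By compactness of the torus, $\varphi(\ell_b)$ has positive distance from $\Lambda$. Now apply Lemma \ref{euler}.
\end{proof}

\begin{theorem}\label{crossing}
Let $X$ be irreducible with incompressible boundary, and let $m,l$ be any basis. Then $\Lambda(X)$ meets every path in $[0,\pi]\times(0,\pi)$ from $(0,\pi/2)$ to $(\pi,\pi/2)$.
\end{theorem}

\begin{proof}
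Otherwise Lemma \ref{displace}, with $b=\pi/2$ and $\Lambda=\Lambda(X)$, contradicts Proposition \ref{hit}.
\end{proof}

\section{$SU(2)$-representations of toroidal homology spheres}

\begin{lemma}\label{lift}
Let $Y$ be an integer homology 3-sphere. Every non-trivial homomorphism from $\pi_1(Y)$ to $\PSL(2,\C)$ or $SO(3)$ lifts to an irreducible representation in $\SL(2,\C)$ or $SU(2)$, respectively.
\end{lemma}

\begin{proof}
The obstruction to lifting lies in $H^2(Y;\Z/2)=0$. A reducible lift would have solvable image, and a solvable quotient of a perfect group is trivial.
\end{proof}

Versions of the next lemma appear in \cite{KMDehn,Z,LPZ}. We include an elementary proof.

\begin{lemma}\label{strip}
Suppose that $H_1(X;\Z)\cong\Z$ is generated by $m$ and that $l$ is null-homologous. Suppose also that every $\rho\colon\pi_1(X)\to SO(3)$ with $\rho(m)=1$ is trivial. Then, for all small $\delta>0$, the set $\Lambda(X)$ misses the strips $[0,\delta]\times(0,\pi)$ and $[\pi-\delta,\pi]\times(0,\pi)$.
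\end{lemma}

\begin{proof}
If not, there are representations $\rho_n$ with $\rho_n(m)\to1$ and $\rho_n(l)\neq1$. A subsequence converges, and by hypothesis its limit is trivial. It is therefore enough to show that representations close to the trivial one have cyclic image, since these kill $l$.

The group $G=\pi_1(X)$ is generated by $m$ and finitely many elements $g_1,\dots,g_q$ of $[G,G]$. Write $g_j=W_j(m,g_1,\dots,g_q)$, where the word $W_j$ is a product of commutators. Regard $W_j$ as a smooth function of $q+1$ invertible $3\times3$ matrices. Its derivative vanishes at $(1,\dots,1)$, and $W_j(U,1,\dots,1)=1$ for every $U$. For $\rho$ close to the trivial representation, the mean value inequality now gives
\[
\max_j\|\rho(g_j)-1\|\leq\tfrac12\max_j\|\rho(g_j)-1\| .
\]
Hence $\rho(g_j)=1$ for all $j$.
\end{proof}

\begin{theorem}\label{toroidal}
If an irreducible integer homology 3-sphere $Y$ contains an incompressible torus, then $\pi_1(Y)$ has an irreducible representation in $SU(2)$.
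\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lift}, every homomorphism $\pi_1(Y)\to SO(3)$ is trivial.

The torus $T$ separates $Y$ into irreducible pieces $X_1$ and $X_2$ with incompressible boundary. The Mayer--Vietoris sequence gives an isomorphism $H_1(T)\to H_1(X_1)\oplus H_1(X_2)$. Both summands are infinite, so both are isomorphic to $\Z$. We can therefore choose a basis $m,l$ such that $m$ generates $H_1(X_1)$ and vanishes in $H_1(X_2)$, while $l$ generates $H_1(X_2)$ and vanishes in $H_1(X_1)$. Define $\Lambda_1=\Lambda(X_1)$ and $\Lambda_2=\Lambda(X_2)$ using this basis for both. By van Kampen's theorem a common point of these sets comes from a representation of $\pi_1(Y)$, so
\[
\Lambda_1\cap\Lambda_2\subseteq\pi\Z^2 .
\]

A representation $\rho$ of $\pi_1(X_1)$ with $\rho(m)=1$ extends over $X_2$ by the abelian representation $l\mapsto\rho(l)$. Hence it is trivial, and Lemma \ref{strip} applies to $X_1$. It also applies to $X_2$ with $m$ and $l$ exchanged. Choose $\delta<\pi/2$ small enough for both, and put $Q=[\delta,\pi-\delta]^2$.

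The compact sets $\Lambda_1\cap Q$ and $\Lambda_2\cap Q$ are disjoint. Divide $Q$ into a square grid of closed cells so small that no cell meets both sets. Colour a cell black if it meets $\Lambda_1$, and white otherwise. By the theorem of Hex \cite{Gale}, either a chain of touching white cells joins the left side of $Q$ to the right side, or a chain of touching black cells joins the bottom to the top.

In the first case we obtain a path across $Q$ which misses $\Lambda_1$. Extend it through the two strips of Lemma \ref{strip} to the points $(0,\pi/2)$ and $(\pi,\pi/2)$. This contradicts Theorem \ref{crossing} for $X_1$. In the second case we obtain a path from bottom to top which misses $\Lambda_2$. In the same way, this contradicts Theorem \ref{crossing} for $X_2$ with the basis $l,m$.
\end{proof}

\begin{remark}
For the splicing of two non-trivial knots in $S^3$, the representation is irreducible on both knot exteriors, as in \cite[Theorem 8.3]{Z}. If it were abelian on $X_1$, it would kill $l$, which is a meridian of the second knot. It would then be trivial on $X_2$, so it would kill $m$ and be trivial on $X_1$ as well.
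\end{remark}

\section{$\SL(2,\C)$-representations of homology spheres}

\begin{theorem}\label{main}
If an integer homology 3-sphere $Y$ is not homeomorphic to $S^3$, then $\pi_1(Y)$ has an irreducible representation in $\SL(2,\C)$.
\end{theorem}

\begin{proof}
The group $\pi_1(Y)$ surjects onto the fundamental group of each prime summand, and the summands are homology spheres. So we may assume that $Y$ is irreducible. By Perelman's geometrisation theorem \cite{KL}, $Y$ contains an incompressible torus, or is hyperbolic, or is Seifert fibred. The first case is Theorem \ref{toroidal}. In the other two, by Lemma \ref{lift}, it suffices to find a non-trivial homomorphism to $\PSL(2,\C)$.

If $Y$ is hyperbolic, take its holonomy. If $Y$ is Seifert fibred, then $\pi_1(Y)$ surjects onto the fundamental group of the base orbifold. The underlying surface is a sphere, because $H_1(Y;\Z)=0$. There are at least three cone points, since otherwise $Y$ would be a union of two solid tori and hence $S^3$. The orbifold group is thus a non-trivial group of orientation-preserving isometries of the round sphere, the Euclidean plane or the hyperbolic plane \cite{Scott}. In each case it is a group of M\"obius transformations.
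\end{proof}

\section{The pillowcase theorem for knots in $S^3$}

The same lemmas give the result from which Theorem \ref{main} was first deduced, \cite[Theorem 7.1]{Z}. Let $X$ be the exterior of a knot $K\subset S^3$, with meridian $m$ and longitude $l$. Let $L\subseteq\R^2$ be the set of $(\alpha,\beta)$ for which some $\rho\colon\pi_1(X)\to SU(2)$ has $\rho(m)=e^{i\alpha}$ and $\rho(l)=e^{i\beta}$.

\begin{theorem}[Zentner]
If $K$ is non-trivial, then the part of $L/2\pi\Z^2$ in the annulus $[0,\pi]\times\R/2\pi\Z$ contains a homologically non-trivial simple closed curve.
\end{theorem}

\begin{proof}
Repeat the proof of Proposition \ref{hit}, replacing $F\times S^1$ by a solid torus in which $l$ bounds a disc, and taking $w$ dual to its core. Then $Z$ is the $0$-surgery on $K$, which is irreducible by \cite{Gabai}, and $w$ is odd on a capped-off Seifert surface. Flatness on the solid torus now forces $SU(2)$-holonomy $-1$ along $l$. Thus $\Phi(\ell_\pi)$ meets $L$ for every composition of shears $\Phi$. By Lemma \ref{displace} with $b=\pi$, the set $L$ meets every path in $[0,\pi]\times(0,2\pi)$ from $(0,\pi)$ to $(\pi,\pi)$.

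Abelian representations show that $L$ contains the lines $\beta\in2\pi\Z$. Since $m$ normally generates $\pi_1(X)$, the set $L$ misses $\{0,\pi\}\times(0,2\pi)$. It follows that the image of $L$ in the annulus meets every path between the two boundary circles. In the coordinates $(\cos\alpha,e^{i\beta})$ this image is compact and semi-algebraic, so it is a subcomplex of a triangulation of the annulus \cite{BCR}. By Lefschetz duality it carries a 1-cycle which is non-trivial in the annulus. One of the simple edge loops making up this cycle is the required curve.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. A. Baldwin and S. Sivek, \emph{Instanton L-spaces and splicing}, Ann. H. Lebesgue \textbf{5} (2022), 1213--1233.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BRW} M. Boileau, J. H. Rubinstein and S. Wang, \emph{Finiteness of 3-manifolds associated with non-zero degree mappings}, Comment. Math. Helv. \textbf{89} (2014), 33--68.

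\bibitem{BD} P. J. Braam and S. K. Donaldson, \emph{Floer's work on instanton homology, knots and surgery}, The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 195--256.

\bibitem{Donaldson} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.

\bibitem{Floer} A. Floer, \emph{Instanton homology, surgery, and knots}, Geometry of low-dimensional manifolds 1, London Math. Soc. Lecture Note Ser. 150, 1990, 97--114.

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{Gale} D. Gale, \emph{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

\bibitem{KL} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. \textbf{12} (2008), 2587--2855.

\bibitem{KMDehn} P. B. Kronheimer and T. S. Mrowka, \emph{Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. \textbf{11} (2004), 741--754.

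\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

\bibitem{LPZ} T. Lidman, J. Pinz\'on-Caicedo and R. Zentner, \emph{Toroidal integer homology three-spheres have irreducible $SU(2)$-representations}, J. Topol. \textbf{16} (2023), 344--367; arXiv:2101.02621.

\bibitem{Scott} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{SZ} S. Sivek and R. Zentner, \emph{$SU(2)$-cyclic surgeries and the pillowcase}, J. Differential Geom. \textbf{121} (2022), 101--185.

\bibitem{Z} R. Zentner, \emph{Integer homology 3-spheres admit irreducible representations in $\SL(2,\C)$}, Duke Math. J. \textbf{167} (2018), 1643--1712.

\end{thebibliography}

\end{document}
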